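\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\LT}{L_{T(1)}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\et}{\text{\'et}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
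\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conv}{Conventions}

\title{\bfseries\large COMPLETENESS OF THE THOMASON FILTRATION ON $T(1)$-LOCAL $\TC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when Kim's filtration on $T(1)$-local $\TC$ is complete. We prove completeness under a finiteness condition on differentials modulo $p$, which contains Kim's criterion and allows infinite Krull dimension, and we determine exactly which noetherian rings have a complete filtration. We then show that finite cohomological dimension is not sufficient: the filtration fails to be separated for a $p$-complete ring whose generic fiber has $p$-cohomological dimension at most $2$ and whose generic fiber has only $C_1$ residue fields. As a consequence, Krull dimension cannot be replaced by cohomological dimension in the \'etale hyperdescent theorem of Clausen and Mathew.
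\end{abstract}

{\small\tableofcontents}

\section{Introduction}

In this paper, we ask for which rings $T(1)$-local topological cyclic homology can be reassembled from the \'etale cohomology of the $p$-adic generic fiber.

\subsection{Motivation}

Fix a prime $p$, and write $A_R=\pi_0(R^{\wedge_p})[1/p]$ for an animated commutative ring $R$. Kim \cite[Th.~1.1]{Kim} constructed a natural exhaustive multiplicative filtration $\Fil^\bullet\LT\TC(R)$ with
\[
\gr^n\LT\TC(R)\simeq\RG_{\et}(A_R,\ZZ_p(n))[2n].
\]
He identified it with the filtration of Thomason \cite{Tho} on $\LT\K(A_R)$. The graded pieces only see the completion of the filtration, so one needs to know when it is complete. Kim proves that it is when $A_R$ satisfies the following condition:
\begin{itemize}
\item[$(\ast)$] the Krull dimension is finite, and the mod $p$ virtual cohomological dimensions of the residue fields are uniformly bounded.
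\end{itemize}
This condition comes from the hyperdescent theorem of Clausen and Mathew \cite[Th.~7.14]{CM}. Kim also treats $p$-torsion free quasisyntomic rings which are topologically finitely generated over certain perfectoid rings or discrete valuation rings \cite[Prop.~3.20 and 3.22]{Kim}, building on Mathew's work on $\mathrm{TR}$ \cite{Mat}. Analytic counterparts of the hyperdescent theorem, again under finite-dimensionality assumptions, have been developed by Andreychev \cite{And} and Scholze \cite{Sch}.

Condition $(\ast)$ concerns all prime ideals of a completed ring, which makes it hard to verify, and it fails for many perfectoid rings. It is therefore natural to look for the true condition. The obvious candidate is that $A_R$ and its residue fields have bounded cohomological dimension, since the associated spectral sequence then has only finitely many nonzero columns.

\subsection{Main results}

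Our first result replaces $(\ast)$ by a weaker, relative condition, which involves $R$ only through its reduction modulo $p$ as an algebra over a base.

\begin{theorem}[Theorem \ref{th:suff} and Lemma \ref{lem:fg}]\label{th:A}
Let $R$ be an animated commutative ring. Suppose there is a ring map $B\to\pi_0(R^{\wedge_p})$ such that $B[1/p]$ satisfies $(\ast)$ and the module $\Omega^1_{(\pi_0R/p)/B}$ is finitely generated. Then $\Fil^\bullet\LT\TC(R)$ is complete.
\end{theorem}

The choice $B=\pi_0(R^{\wedge_p})$ gives Kim's criterion. The choice $B=\pi_0R$ shows that $(\ast)$ may be checked before completing. The choice $B=\ZZ$ gives completeness whenever $\pi_0R/p$ is $F$-finite, i.e., has finite Frobenius. This last case includes every finitely generated algebra over every perfectoid ring, with no restriction on dimension, torsion or singularities.

For noetherian rings we obtain a necessary and sufficient condition. The filtration depends only on $A_R$, so there is no loss in assuming that such a ring is $p$-torsion free.

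\begin{theorem}[Theorem \ref{th:noeth}]\label{th:B}
Let $R$ be a $p$-torsion free noetherian ring. Then $\Fil^\bullet\LT\TC(R)$ is complete if and only if $[\kappa(\fp):\kappa(\fp)^p]<\infty$ for every minimal prime $\fp$ of $R/p$. If $R/p$ is excellent, this holds if and only if $R/p$ is $F$-finite.
\end{theorem}

Beyond the noetherian case, the obvious candidate is false. Let $C=\mathbb{C}_p$.

\begin{theorem}[Theorem \ref{th:embed} and Corollary \ref{cor:phantom}]\label{th:C}
There is a $p$-complete, $p$-torsion free $\cO_C$-algebra $R$ such that $A=R[1/p]$ has the following properties:
\begin{enumerate}
\item[(1)] Every residue field of $A$ is $C_1$, and hence has cohomological dimension at most $1$.
\item[(2)] $\cd_p(A)\le 2$, and $\cd_p(U)\le3$ for every affine \'etale $A$-scheme $U$.
\item[(3)] $H^i_{\et}(A,\FF_p)=0$ for $i\geq2$.
\item[(4)] Some nonzero class in $\pi_0(\LT\TC(R)/p)$ lifts to $\pi_0(\Fil^n\LT\TC(R)/p)$ for every $n$. In particular, the filtration is not complete.
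\end{enumerate}
\end{theorem}

Thus finite Krull dimension can be neither dropped from $(\ast)$ nor replaced by finite cohomological dimension, in \cite[Th.~1.1]{Kim} or in \cite[Th.~7.14]{CM}. The defect is not particular to Kim's construction: for a suitable quotient of $R$, \emph{no} complete exhaustive filtration has the graded pieces above (Corollary \ref{cor:nogo}). We also show that the $p$-complete fppf descent in \cite[Th.~1.1]{Kim} does not extend to quasisyntomic descent (Corollary \ref{cor:qsyn}).

\begin{remark}
For non-noetherian rings we do not obtain an algebraic condition which is both necessary and sufficient. Theorem \ref{th:suff} gives a sufficient one, Proposition \ref{prop:nec} gives a necessary one, and Lemma \ref{lem:tower} gives an exact criterion in terms of descent along one explicit cover. We do not know whether $\cd_p(A)\le2$ can be lowered to $\cd_p(A)\le1$ in Theorem \ref{th:C}.
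\end{remark}

Let us outline the proofs and indicate where the ideas come from. In Section \ref{sec:suff} we write $\Fil^n\LT\TC/p$ as a telescope of stages of the motivic filtration of \cite{BMS}. On graded pieces, such a formula is due to Bhatt and Lurie \cite[Th.~8.5.1]{BL}; see also \cite{BM23}. Standard connectivity estimates and a descent argument then give Theorem \ref{th:A}. In Section \ref{sec:noeth}, sufficiency is proved on the Riemann--Zariski space, in the manner of \cite{And}. Necessity is proved by summing an infinite series of symbols of Dennis--Stein type, which are detected by the computation of Bloch and Kato \cite{BK}.

Section \ref{sec:counter} is modelled on the infinite-dimensional compacta of finite cohomological dimension of Dranishnikov \cite{Dra} and Dydak--Walsh \cite{DW}, and on Merkurjev's towers of function fields \cite{Mer}: we repeatedly adjoin solutions of equations in a way which kills cohomology but is injective on K-theory. The main point is to do this within $p$-complete rings. For that we prove a $p$-adic form of Jouanolou's trick, related to the pro-homotopy invariance of \cite{KST}. Clausen and Mathew had already exhibited a non-hypercomplete sheaf on a site of cohomological dimension $1$ \cite{CM}; in our example the sheaf is $\LT\K$ itself.

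\begin{conv}
Rings are commutative. Completion means derived $p$-completion. For a spectrum or a complex $M$, we write $M/p$ for the cofiber of $p$, and connectivity is homological. Cohomology of rings and schemes is \'etale cohomology. Exterior powers of cotangent complexes are derived. The $p$-rank of a field $k$ of characteristic $p$ is $r(k)=\dim_k\Omega^1_k=\log_p[k:k^p]$; it is unchanged by finite extensions.
\end{conv}

\section{Completeness via differential forms}\label{sec:suff}

In this section, we prove Theorem \ref{th:A}. After recalling what we need from \cite{Kim} in \ref{ss:rec}, we treat the base $B=\ZZ$ in \ref{ss:tel} and the general case in \ref{ss:desc}. In \ref{ss:proper} we record a consequence for proper schemes.

\subsection{Recollections}\label{ss:rec}

Completeness of a filtration of $p$-complete spectra can be checked modulo $p$. We put
\[
\cT=\LT\TC/p,\qquad \cT^{\geq n}=(\Fil^n\LT\TC)/p,\qquad \cT^{<n}=\cT/\cT^{\geq n}.
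\]
Similarly, $\cK=\LT\K/p$, and $\cK^{\geq n}$ is the reduction modulo $p$ of the Thomason filtration on $\ZZ[1/p]$-schemes, which is the double-speed \'etale Postnikov filtration. We use the following facts.

\begin{enumerate}
\item[(K1)] The filtration $\cT^{\geq\bullet}(R)$ is exhaustive, with graded pieces $\RG(A_R,\mu_p^{\otimes n})[2n]$. The functors $\cT$ and $\cT^{\geq n}$ depend only on $\pi_0(R^{\wedge_p})$, commute with sifted colimits, and satisfy Zariski descent \cite[Th.~1.1]{Kim}. We extend them to qcqs schemes by descent.
\item[(K2)] The cyclotomic trace lifts to a natural equivalence $\cK^{\geq\bullet}(A_R)\simeq\cT^{\geq\bullet}(R)$. The $\cK^{\geq n}$ are \'etale sheaves which commute with filtered colimits of rings, and $\cK^{\geq\bullet}(X)$ is complete if $X$ satisfies $(\ast)$ \cite[Th.~1.5 and \S3.7]{Kim}.
\item[(K3)] The functor $\cT^{<n}$ is $(2n-2)$-truncated and satisfies $\mathrm{arc}_p$-descent \cite[Th.~1.4 and Constr.~3.29]{Kim}.
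\item[(K4)] If $S$ is a quasiregular semiperfectoid $\cO_C$-algebra, then $\Fil^n\LT\TC(S)$ is the fiber of $\varphi-\mathrm{can}\colon\tau_{\geq2n}\LT\TC^-(S)\to\tau_{\geq2n}\LT\TP(S)$ \cite[Constr.~3.5 and Prop.~3.11]{Kim}.
\item[(K5)] On animated rings, $\LT\K$ is unchanged by passing to $\pi_0$ and by inverting $p$. For $p$-henselian $R$, the trace gives $\cK(R[1/p])\simeq\cT(R)$ \cite{BCM,CMM,LMMT}.
\end{enumerate}
We also use the theorem of Fujiwara and Gabber \cite[Th.~6.11]{BM21}: if $R$ is $p$-henselian with bounded $p$-power torsion, then $R[1/p]$ and $A_R$ have the same cohomology with coefficients in any torsion sheaf on $R[1/p]$.

Finally, suppose that a complete filtration has $(2m-c)$-connective $m$-th graded piece for all $m$. Then its $n$-th stage is $(2n-c)$-connective, by the Milnor sequence. Conversely, a filtration whose stages are increasingly connective is complete.

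\subsection{Inverting $v_1$ on the motivic filtration}\label{ss:tel}

Let $\cM^{\geq m}$ be the reduction modulo $p$ of the motivic filtration on $\TC$ of quasisyntomic rings \cite[Th.~1.12]{BMS}, and let $\cM^{<m}=(\TC/p)/\cM^{\geq m}$. We extend it to animated rings by left Kan extension from polynomial rings. Then $\cM^{\geq m}(R)$ is $(m-1)$-connective, so the filtration is complete, and its graded pieces are $\ZZ_p(m)(R)/p\,[2m]$, where $\ZZ_p(m)(R)$ is the syntomic complex of the $p$-completion \cite[\S5]{AMMN}, \cite[\S7.4]{BL}.

Fix an Adams self-map $v\colon\Sigma^{2s}\mathbb{S}/p\to\mathbb{S}/p$, so that $\cT=\colim_k\Sigma^{-2sk}\TC/p$.

\begin{proposition}\label{prop:tel}
For each $n$ and each animated ring $R$, there is a natural equivalence
\[
\cT^{\geq n}(R)\simeq\colim_k\Sigma^{-2sk}\cM^{\geq n+sk}(R).
\]
\end{proposition}

\begin{proof}
Let $\mathcal{Q}$ be the site of $p$-torsion free quasisyntomic rings. Let $\mathcal{B}\subset\mathcal{Q}$ consist of the quasiregular semiperfectoid rings which admit a map from $\cO_C$. Every object of $\mathcal{Q}$ has a cover whose \v{C}ech nerve lies in $\mathcal{B}$, and sheaves on $\mathcal{Q}$ are right Kan extended from $\mathcal{B}$, as in \cite[Prop.~4.31]{BMS}.

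For $S\in\mathcal{B}$, the spectrum $\THH(S)/p$ is even \cite[Th.~7.1]{BMS}. Hence $\TC^-(S)/p$ and $\TP(S)/p$ are even, and so are their $v$-telescopes. Thus $\TC^-(S;\ZZ_p)$, $\TP(S;\ZZ_p)$ and their $T(1)$-localizations are even with $p$-torsion free homotopy groups, and their truncations commute with reduction modulo $p$. For a map of even spectra $X\to Y$, the fiber of $\tau_{\geq2m}X\to\tau_{\geq2m}Y$ is $\tau_{\geq2m-1}\fib(X\to Y)$. By the definition of the motivic filtration and (K4), we get
\[
\cM^{<m}(S)=\tau_{\le2m-2}(\TC(S)/p),\qquad \cT^{<n}(S)=\tau_{\le2n-2}\cT(S).
\]
So on $\mathcal{B}$, applying $\tau_{\le2n-2}$ to the colimit diagram $\{\Sigma^{-2sk}\TC/p\}_k\to\cT$ gives a map from it to a colimit diagram
\[
\{\Sigma^{-2sk}\cM^{<n+sk}\}_k\to\cT^{<n}.
\]
The terms of the second diagram are restrictions of $(2n-2)$-truncated sheaves on $\mathcal{Q}$; for the last term this is (K3). Therefore the second diagram, together with the map to it, extends uniquely to $\mathcal{Q}$. It remains a colimit diagram, because filtered colimits commute with totalizations of uniformly truncated spectra.

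Taking fibers gives the equivalence on $\mathcal{Q}$, hence for polynomial rings. Both sides commute with sifted colimits, so it extends to all $R$.
\end{proof}

\begin{definition}
Let $R$ be an animated algebra over a ring $B$, and let $d\geq0$. We write $\ddim(R/B)\le d$ if $(\wedge^jL_{R/B})/p$ is $(j-d)$-connective for all $j\geq0$.
\end{definition}

\begin{lemma}\label{lem:fg}
If $\Omega^1_{(\pi_0R/p)/B}$ is generated by $d$ elements, then $\ddim(R/B)\le d$.
\end{lemma}

\begin{proof}
Put $\bar R=R\otimes^L\FF_p$. The generators give a cofiber sequence $\bar R^d\to L_{R/B}/p\to N$ with $N$ being $1$-connective. So $(\wedge^jL_{R/B})/p$ has a finite filtration with graded pieces $\wedge^a(\bar R^d)\otimes\wedge^{j-a}N$ for $a\le d$. By d\'ecalage, $\wedge^{j-a}N$ is $(j-a)$-connective.
\end{proof}

\begin{proposition}\label{prop:conn}
If $\ddim(R/\ZZ)\le d$, then $\cT^{\geq n}(R)$ is $(2n-d-2)$-connective for all $n$. In particular, the filtration is complete.
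\end{proposition}

\begin{proof}
Each graded piece of the Nygaard filtration on the twisted absolute prismatic cohomology of $R$ is the fiber of a map between two stages of the conjugate filtration on the diffracted Hodge complex. These stages are finite extensions of the $p$-completions of the complexes $\wedge^jL_{R/\ZZ}[-j]$ \cite[\S4.7 and Rem.~5.5.8]{BL}. So the Nygaard graded pieces are $(-d-1)$-connective modulo $p$.

The same bound holds for every stage of the completed Nygaard filtration. Indeed, such a stage is the limit of a tower of $(-d-1)$-connective objects whose transition maps are surjective on $\pi_{-d-1}$. The complex $\ZZ_p(m)(R)$ is the fiber of a map between two such stages \cite[Prop.~7.4.6]{BL}, so $\ZZ_p(m)(R)/p$ is $(-d-2)$-connective. Hence $\cM^{\geq m}(R)$ is $(2m-d-2)$-connective for all $m$, and we conclude by Proposition \ref{prop:tel}.
\end{proof}

\subsection{Descent along a semiperfect cover}\label{ss:desc}

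The following construction is a familiar one in perfectoid geometry.

\begin{construction}\label{con:tilde}
Let $B$ be a $p$-henselian ring and $b\in B$. The algebra $B[x]/(x^{p^2}-px-b)$ is finite free over $B$, hence $p$-henselian. It is \'etale over $B$ after inverting $p$, since the derivative $-p(1-px^{p^2-1})$ is $p$ times a unit. In it, $b$ is a $p$-th power modulo $p$.

Adjoin such a root for every $b\in B$, and repeat this countably many times. The result $\widetilde B$ is a filtered colimit of finite free, faithfully flat $B$-algebras $B_i$ with $B_i[1/p]$ \'etale over $B[1/p]$. Frobenius is surjective on $\widetilde B/p$. We write $\widetilde B^\bullet$ for the \v{C}ech nerve of $B\to\widetilde B$.
\end{construction}

\begin{lemma}\label{lem:tower}
Let $B$ be $p$-henselian, and let $R$ be an animated $B$-algebra with $\ddim(R/B)\le d$ for some $d$. Then $\cT^{\geq\bullet}(R)$ is complete if and only if $\cT(R)\to\Tot\cT(R\otimes_B\widetilde B^\bullet)$ is an equivalence. This applies in particular to $R=B$.
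\end{lemma}

\begin{proof}
Put $R^k=R\otimes_B\widetilde B^k$. Frobenius is surjective on $\widetilde B^k/p$, so $\ddim(\widetilde B^k/\ZZ)\le0$ by Lemma \ref{lem:fg}. By transitivity, $\wedge^jL_{R^k/\ZZ}$ has a finite filtration whose graded pieces are the tensor products over $R^k$ of the base changes of $\wedge^aL_{\widetilde B^k/\ZZ}$ and $\wedge^{j-a}L_{R/B}$. Hence $\ddim(R^k/\ZZ)\le d$, and $\cT(R^k)\simeq\lim_n\cT^{<n}(R^k)$ by Proposition \ref{prop:conn}. The map $R\to R^0$ is faithfully flat, so it induces an $\mathrm{arc}_p$-cover. By (K3), $\Tot\cT(R^\bullet)\simeq\lim_n\cT^{<n}(R)$.
\end{proof}

\begin{theorem}\label{th:suff}
Let $B$ be a ring such that $B[1/p]$ satisfies $(\ast)$. Let $R$ be an animated $B$-algebra with $\ddim(R/B)\le d$ for some $d$. Then $\Fil^\bullet\LT\TC(R)$ is complete.
\end{theorem}

\begin{proof}
Base change to the $p$-henselization of $B$ is ind-\'etale and does not change completions. So we may assume that $B$ is $p$-henselian. If $p=2$, then $B$ contains $\sqrt{-7}$, so no residue field is formally real. Thus the residue fields of $X=\Spec B[1/p]$ have bounded $p$-cohomological dimension for every $p$. By \cite[Cor.~3.29]{CM}, there is a $D$ with $\cd_p(U)\le D$ for all affine \'etale $U\to X$.

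Consider the presheaf $\cG(U)=\cK(U\times_X\Spec A_R)$ on $X_{\et}$. It comes from a $T(1)$-local localizing invariant of $\mathrm{Perf}(X)$-linear categories, so it is a hypersheaf by \cite[Th.~7.14]{CM}. It is then Postnikov complete by \cite[Prop.~2.10]{CM}. It follows that the fiber of $\cG(U)\to(\tau^{\et}_{\le m}\cG)(U)$ is $(m-D)$-connective for all affine \'etale $U$.

Extend $\cG$ and its truncations to ind-\'etale $B[1/p]$-algebras by filtered colimits. The connectivity bound persists, so $\cG=\lim_m\tau^{\et}_{\le m}\cG$ on these algebras too. Each $\tau^{\et}_{\le m}\cG$ satisfies descent along each $B[1/p]\to B_i[1/p]$. Being truncated, it satisfies descent along their colimit $B[1/p]\to\widetilde B[1/p]$. Therefore so does $\cG$.

If $B'$ is a tensor power of some $B_i$, then $B'$ is finite free, so $A_{R\otimes_BB'}=A_R\otimes_BB'$. By (K1) and (K2), $\cG(\widetilde B^\bullet[1/p])\simeq\cT(R\otimes_B\widetilde B^\bullet)$. Now apply Lemma \ref{lem:tower}.
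\end{proof}

Theorem \ref{th:A} follows by applying Lemma \ref{lem:fg} and Theorem \ref{th:suff} to $\pi_0(R^{\wedge_p})$.

\subsection{Proper schemes}\label{ss:proper}

For a qcqs scheme $\cX$, (K2) and Zariski descent give a natural map $\cK^{\geq\bullet}(\cX[1/p])\to\cT^{\geq\bullet}(\cX)$.

\begin{lemma}\label{lem:gaga}
If $\cX$ is proper and finitely presented over a $p$-henselian ring $R$, then this map is an equivalence. In particular, $\cK(\cX[1/p])\simeq\cT(\cX)$.
\end{lemma}

\begin{proof}
Both sides commute with filtered colimits in $R$. So we may assume that $R$ is the $p$-henselization of a finitely generated ring. Then $\cX[1/p]$ satisfies $(\ast)$, so the source is complete. The target is complete by Lemma \ref{lem:fg} and Proposition \ref{prop:conn}, applied to a finite affine cover and its intersections.

Let $i$ and $j$ be the inclusions of $\cX_{\FF_p}$ and $\cX[1/p]$ in $\cX$. For an affine open $\Spec S\subset\cX$, the Fujiwara--Gabber theorem and affine base change \cite{Gab94} give $\RG(A_S,\mu_p^{\otimes n})\simeq\RG(S/p,i^*Rj_*\mu_p^{\otimes n})$. So the map on $n$-th graded pieces is a shift of
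\[
\RG(\cX,Rj_*\mu_p^{\otimes n})\to\RG(\cX_{\FF_p},i^*Rj_*\mu_p^{\otimes n}).
\]
This is an equivalence by proper base change over henselian pairs \cite{Gab94}. The last assertion follows from exhaustiveness.
\end{proof}

\section{Noetherian rings}\label{sec:noeth}

In this section, we prove Theorem \ref{th:B}. Sufficiency is treated in \ref{ss:nsuff}; for excellent rings it already follows from Theorem \ref{th:A}. Necessity is treated in \ref{ss:nnec}.

\subsection{Generic points of finite $p$-rank}\label{ss:nsuff}

\begin{proposition}\label{prop:nsuff}
Let $R$ be a $p$-torsion free noetherian ring such that $r(\kappa(\fp))\le r$ for every minimal prime $\fp$ of $R/p$. Then $\cT^{\geq n}(R)$ is $(2n-2r-3)$-connective for all $n$.
\end{proposition}

\begin{proof}
We may assume that $R$ is $p$-complete.

\emph{Step 1: for every prime $\fq$ containing $p$,}
\begin{equation}\label{eq:rank}
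r(\kappa(\fq))+\dim R_\fq/p\le r.
\end{equation}
Using a saturated chain of primes, it suffices to show that $r(\Frac D)\geq r(k)+1$ for a one-dimensional noetherian local domain $D$ of characteristic $p$ with residue field $k$. By the Krull--Akizuki theorem, $D$ is dominated by a discrete valuation ring of $\Frac D$ whose residue field is finite over $k$. A uniformizer together with lifts of a $p$-basis of this residue field is $p$-independent in $\Frac D$. This proves \eqref{eq:rank}. Since $p$ lies in the Jacobson radical of $R$, we also get $\dim R\le r+1$.

\emph{Step 2: let $H$ be a complete rank one valued field with $0<|p|<1$, and let $R\to\cO_H$ be a map whose image generates a dense subfield. Then $\cd_p(H)\le r+2$.}

Let $\fq$ be the preimage of the maximal ideal of $\cO_H$, and let $h=\dim R_\fq/p$. The ideal $\fq$ is generated by finitely many elements which are topologically nilpotent in $H$. So the map extends continuously to the $\fq$-adic completion of $R_\fq$. By Cohen's theorem, this completion is finite over $\Lambda[[t_1,\dots,t_h]]$, where $\Lambda$ is a Cohen ring of $\kappa(\fq)$.

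Let $H_0$ be the closure of the subfield of $H$ generated by $\Lambda$ and the $t_i$. The field generated by $H_0$ and $R$ is finite over $H_0$, hence closed, hence equal to $H$. Completing a valued field does not increase its cohomological dimension, so $\cd_p(H)\le\cd_p(\Frac\Lambda)+h$. By Kato's theorem \cite{Kat}, $\cd_p(\Frac\Lambda)\le r(\kappa(\fq))+2$. The claim follows from \eqref{eq:rank}.

\emph{Step 3.} Let $Z=\lim|X_{\FF_p}|$, where $X$ runs over the blow-ups of $\Spec R$ in ideals containing a power of $p$. Each $X$ has dimension at most $r+1$, so $Z$ is a spectral space of Krull dimension at most $r+1$. A quasi-compact open $W\subset Z$ is the preimage of an open $W_X\subset X_{\FF_p}$ for all large $X$. Put
\[
\cG(W)=\colim_X\cT^{\geq n}(W_X\cup X[1/p]).
\]
This satisfies Mayer--Vietoris, so it defines a sheaf on $Z$. By Lemma \ref{lem:gaga}, $\cG(Z)=\cT^{\geq n}(R)$. Since $\cT^{\geq n}$ vanishes on $\ZZ[1/p]$-schemes and commutes with filtered colimits, the stalk at $z=(z_X)$ is $\cT^{\geq n}(\cO_z)$, where $\cO_z=\colim\cO_{X,z_X}$.

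The ring $\cO_z/\bigcap_mp^m\cO_z$ is a $p$-adically separated valuation ring whose fraction field is a residue field of $R[1/p]$ \cite[Ch.~0, \S8.7 and Ch.~II, \S3.2]{FK}. So $A_{\cO_z}$ is a field as in Step 2. By (K1) and (K2), the stalk is $(2n-r-2)$-connective. Finally, $Z$ has homotopy dimension at most $r+1$ \cite[Th.~3.12]{CM}. Hence $\cG(Z)$ is $(2n-2r-3)$-connective.
\end{proof}

\subsection{A divergent series of symbols}\label{ss:nnec}

The first lemma is a well-known consequence of the norm residue theorem. We include the proof to make its compatibility with the filtration explicit.

\begin{lemma}\label{lem:field}
Let $L$ be a field containing $\QQ(\mu_{p^\infty})$. There is a decomposition $\pi_0\cK(L)=\bigoplus_{j\geq0}M_j$ such that, for $m\geq0$, the group $\pi_0\cK^{\geq m}(L)$ maps isomorphically onto $\bigoplus_{j\geq m}M_j$. In particular, $M_m\cong H^{2m}(L,\mu_p^{\otimes m})$.
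\end{lemma}

\begin{proof}
A generator of $T_p(L^\times)$ gives an invertible Bott element $\beta\in\pi_2\LT\K(L)$ \cite[\S3]{BCM}. Define $M_j$ as the image of the map $\K^M_{2j}(L)/p\to\pi_0\cK(L)$ which multiplies a symbol by $\beta^{-j}$ and reduces it modulo $p$. Everything commutes with filtered colimits. So we may assume that $L$ is finitely generated over $\QQ(\mu_{p^\infty})$, and then the filtration is complete and $\cd_p(L)<\infty$.

The quotient $\LT\K(L)/\Fil^n$ is $(2n-2)$-truncated. So $\beta^{\pm1}$ lifts to $\Fil^{\pm1}$, where it is detected by a generator of $\ZZ_p(\pm1)$. Likewise the class of $a\in L^\times$ lifts to $\Fil^1$, where it is detected by the Kummer class of $a$, up to a universal unit. The filtration is multiplicative, and $\K^M_*(L)/p\cong H^*(L,\mu_p^{\otimes*})$ \cite{Voe}. Hence every homotopy class of $\cK^{\geq m}/\cK^{\geq m+1}$ lifts to $\cK^{\geq m}$, for all $m$.

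It follows that all maps $\pi_0\cK^{\geq m+1}(L)\to\pi_0\cK^{\geq m}(L)$ are injective. We obtain a finite filtration of $\pi_0\cK(L)=\pi_0\cK^{\geq0}(L)$. The map $\bigoplus_j\K^M_{2j}(L)/p\to\pi_0\cK(L)$ is filtered, and is an isomorphism on graded pieces by the norm residue theorem. So it is a filtered isomorphism.
\end{proof}

\begin{lemma}\label{lem:symbol}
Let $K$ be a complete discretely valued field of mixed characteristic which contains a primitive $p^2$-th root of unity $\zeta$, and let $k$ be its residue field. Let $n\geq1$, and let $x_0,\dots,x_n\in\cO_K$ satisfy $d\bar x_0\wedge\dots\wedge d\bar x_n\neq0$ in $\Omega^{n+1}_k$. Then
\[
\{1+px_0x_1\cdots x_n,\,x_1,\dots,x_n\}\neq0\quad\text{in }\K^M_{n+1}(K)/p.
\]
\end{lemma}

\begin{proof}
Write $p=u\pi^e$, with $\pi$ a uniformizer and $u$ a unit. We have $p=w(1-\zeta)^{p(p-1)}$ for a unit $w$ with $\bar w\in\FF_p^\times$. So $p\mid e$ and $\bar u\in k^p$.

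Let $U^m\subset\K^M_{n+1}(K)/p$ be generated by the symbols with first entry in $1+\pi^m\cO_K$. Suppose that $0<m<ep/(p-1)$ and $p\mid m$. By \cite[\S\S4--5]{BK}, there is an injection $\Omega^n_k/\ker d\to U^m/U^{m+1}$ sending $\bar a\,d\log\bar y_1\wedge\dots\wedge d\log\bar y_n$ to $\{1+\pi^ma,y_1,\dots,y_n\}$. Take $m=e$. Our symbol is then the image of $\bar u\bar x_0\,d\bar x_1\wedge\dots\wedge d\bar x_n$, and this form is not closed.
\end{proof}

\begin{proposition}\label{prop:nec}
Let $R$ be a ring with a map to a complete discrete valuation ring $V$ of mixed characteristic $(0,p)$, with residue field $k$. Suppose that the forms $d\bar x$, for $x\in R$, span an infinite-dimensional subspace of $\Omega^1_k$. Then $\Fil^\bullet\LT\TC(R)$ is not complete.
\end{proposition}

\begin{proof}
Let $K=\Frac V$ and $L=K(\mu_{p^\infty})$. The field $K$ is finite over the fraction field $K_0$ of a Cohen ring of $k$, and $K_0(\mu_{p^t})$ has residue field $k$ for all $t$. So the residue fields of the $K(\mu_{p^t})$ have bounded degree over $k$, and they stabilize to a finite extension $k'$. The kernel of $\Omega^1_k\otimes k'\to\Omega^1_{k'}$ is finite-dimensional. Hence we can choose $x_0,x_1,\ldots\in R$ whose differentials in $\Omega^1_{k'}$ are linearly independent. By Lemma \ref{lem:symbol}, applied to $K(\mu_{p^t})$ for all large $t$, the symbols of that lemma are nonzero in $\K^M_{n+1}(L)/p\cong H^{n+1}(L,\mu_p^{\otimes n+1})$.

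Next we lift these symbols to $R$, although the $x_i$ need not be units. Let $m$ be a positive multiple of $p-1$, and put $n=2m-1$ and $P=\ZZ[T_0,\dots,T_n]$. Let $j\colon U\to\Spec A_P$ be the locus where $T_1\cdots T_n$ is invertible. The unit $1+pT_0\cdots T_n$ of $A_P$ equals $1$ on the complement of $U$. So its Kummer class lifts to $H^1(A_P,j_!\mu_p)$.

The symbol $\{T_1,\dots,T_n\}$ defines a map $\mu_p\to\mu_p^{\otimes 2m}[n]$ in the derived category of $U$. Applying $j_!$ to it and forgetting supports, we obtain a class
\[
\sigma_m\in H^{2m}(A_P,\mu_p^{\otimes2m})\cong H^{2m}(A_P,\mu_p^{\otimes m})=\pi_0(\cT^{\geq m}/\cT^{\geq m+1})(P).
\]
Its restriction to $U$ is $\pm\{1+pT_0\cdots T_n,T_1,\dots,T_n\}$. By Proposition \ref{prop:conn} with $d=2m$, the spectrum $\cT^{\geq m+1}(P)$ is connective. So $\sigma_m$ lifts to $\pi_0\cT^{\geq m}(P)$. Let $\xi_m\in\pi_0\cT^{\geq m}(R)$ be the image of a lift under $T_i\mapsto x_i$.

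The map $A_R\to L$ and (K2) send $\xi_m$ to an element of $\bigoplus_{j\geq m}M_j$, in the notation of Lemma \ref{lem:field}. Its component in $M_m$ is nonzero. Choose $m_1<m_2<\cdots$ so that the image of $\xi_{m_i}$ lies in $\bigoplus_{j<m_{i+1}}M_j$ for every $i$.

Suppose that the filtration were complete. Then $\pi_0\cT(R)\to\lim_n\pi_0\cT^{<n}(R)$ is surjective. So there is a $\xi\in\pi_0\cT(R)$ such that $\xi-\sum_{m_i<n}\xi_{m_i}$ comes from $\pi_0\cT^{\geq n}(R)$ for every $n$. The image of $\xi$ in $\bigoplus_jM_j$ then has a nonzero component in every degree $m_i$. This is impossible in a direct sum.
\end{proof}

\begin{theorem}\label{th:noeth}
For a $p$-torsion free noetherian ring $R$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\Fil^\bullet\LT\TC(R)$ is complete.
\item[(2)] $r(\kappa(\fp))<\infty$ for every minimal prime $\fp$ of $R/p$.
\end{enumerate}
If $R/p$ is excellent, they are also equivalent to the $F$-finiteness of $R/p$.
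\end{theorem}

\begin{proof}
There are finitely many minimal primes, so (2) implies (1) by Proposition \ref{prop:nsuff}.

Suppose that $r(\kappa(\fp))=\infty$ for some minimal prime $\fp$ of $R/p$. Since $p$ is a nonzerodivisor, the quotient of $R_\fp$ by a minimal prime is a one-dimensional domain in which $p\neq0$. By the Krull--Akizuki theorem, it is dominated by a discrete valuation ring with residue field finite over $\kappa(\fp)$. Proposition \ref{prop:nec} applies to the completion of this valuation ring. So (1) implies (2).

Clearly $F$-finiteness implies (2). Conversely, an excellent domain of characteristic $p$ is Japanese, so it is $F$-finite if its fraction field is. A noetherian $\FF_p$-algebra is $F$-finite if its quotients by the minimal primes are.
\end{proof}

\begin{corollary}\label{cor:qsyn}
Let $V$ be a Cohen ring of a field of infinite $p$-rank. Then $\LT\TC$ does not satisfy descent along the quasisyntomic cover $V\to\widetilde V^{\wedge_p}$ of Construction \ref{con:tilde}.
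\end{corollary}

\begin{proof}
Combine Theorem \ref{th:noeth} with Lemma \ref{lem:tower} for $R=B=V$.
\end{proof}

\section{An incomplete filtration in finite cohomological dimension}\label{sec:counter}

In this section, we prove Theorem \ref{th:C}. In \ref{ss:support} we show that a class which vanishes at infinity is supported on an affinoid. In \ref{ss:solve} we use this to adjoin solutions of certain equations, and in \ref{ss:constr} we iterate.

Let $\mathcal{C}$ be the category of $p$-complete, $p$-torsion free $\cO_C$-algebras. For any $\cO_C$-algebra $S$, let $S^\natural\in\mathcal{C}$ be the completion of $S/S[p^\infty]$. By (K1), and by (K5) applied to $p$-henselizations,
\[
\cT(S)\simeq\cT(S^\natural)\simeq\cK(S^\natural[1/p]).
\]
We call a map in $\mathcal{C}$ \emph{faithful} if it is injective on $\pi_*\cT$. For objects $R,R',R_1,\ldots$ of $\mathcal{C}$, we denote the generic fibers by $A,A',A_1,\ldots$.

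All the K-theory spectra below are modules over $\LT\K(C)\simeq KU^{\wedge_p}$. For any such module $N$, the groups $\pi_*(N/p)$ are killed by $p$, even when $p=2$.

\subsection{Classes supported on an affinoid}\label{ss:support}

\begin{lemma}\label{lem:support}
Let $R\in\mathcal{C}$. Let $X\subset\PP^N_A$ be a finitely presented closed subscheme, and let $D=X\cap\{T_0=0\}$. Let $\delta\in\K_0(X)$ satisfy $\delta|_D\in p\K_0(D)$. Then there are a map $R\to R'$ in $\mathcal{C}$ and an $A$-morphism $\Spec A'\to X\setminus D$ such that $\delta$ annihilates the kernel of $\pi_*\cK(X)\to\pi_*\cK(A')$.
\end{lemma}

\begin{proof}
Choose finitely many homogeneous equations $F_j\in R[T_0,\dots,T_N]$ for $X$. For $t\geq0$, put
\[
\cX_t=\Proj R[S,T_1,\dots,T_N]\big/\big(F_j(p^tS,T_1,\dots,T_N)\big)_j.
\]
The substitution $T_0=p^tS$ identifies $\cX_t[1/p]$ with $X$. The scheme $\cX_t$ is the union of the affine open $\cU_t=D_+(S)$ and the open $\cW_t=\bigcup_{i\geq1}D_+(T_i)$. The closed subscheme $\mathcal{D}=\{S=0\}$ lies in $\cW_t$, does not depend on $t$, and has generic fiber $D$. The substitution $S\mapsto pS$ defines affine maps $\cW_{t+1}\to\cW_t$. They are compatible with the maps from $\mathcal{D}$ and with the inclusions $\cW_t[1/p]\subset X$.

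Consider one of the charts $D_+(T_i)$ with $i\geq1$, or an intersection of such charts. The colimit over $t$ of its coordinate rings surjects onto the coordinate ring of the corresponding open subset of $\mathcal{D}$. The kernel is generated by the images of the elements $S/T_i$ from all stages, so it is $p$-divisible. Its completion is therefore $1$-connective, and the surjection induces an isomorphism on $\pi_0$ of completions. By (K1),
\[
\colim_t\cT(\cW_t)\simeq\cT(\mathcal{D}).
\]
The class $\delta$ defines compatible elements of $\pi_0\LT\TC(\cW_t)$, through $\LT\K(X)\simeq\LT\K(\cX_t)$ and the trace. Their common image in $\pi_0\cT(\mathcal{D})$ is zero. So we can fix a $t$ for which the image of $\delta$ in $\pi_0\LT\TC(\cW_t)$ is divisible by $p$.

Let $R'=\cO(\cU_t)^\natural$. By Lemma \ref{lem:gaga}, the map $\cK(X)\to\cK(A')$ is identified with $\cT(\cX_t)\to\cT(\cU_t)$. By Zariski descent, its fiber is $N/p$, where
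\[
N=\fib\big(\LT\TC(\cW_t)\to\LT\TC(\cW_t\cap\cU_t)\big).
\]
The class $\delta$ acts on $N$ through $\pi_0\LT\TC(\cW_t)$. So it acts on $\pi_*(N/p)$ as a multiple of $p$, which is zero.
\end{proof}

\begin{proposition}[A $p$-adic Jouanolou trick]\label{prop:jou}
Let $R\in\mathcal{C}$, and let $Y\subset\PP^n_A$ be a finitely presented closed subscheme. There are a map $R\to R'$ in $\mathcal{C}$ and an $A$-morphism $\Spec A'\to Y$ such that $\pi_*\cK(Y)\to\pi_*\cK(A')$ is injective.
\end{proposition}

\begin{proof}
We may assume that $n\geq1$. Let $\check\PP^n$ be the dual projective space, and let $q\colon X=Y\times\check\PP^n\to Y$ be the projection. On $X$ we have the tautological line $\ell\subset\cO^{n+1}$ from the first factor and the tautological hyperplane $\mathcal{H}\subset\cO^{n+1}$ from the second. The incidence locus $D=\{\ell\subset\mathcal{H}\}$ is a hyperplane section in the Segre embedding. After a linear change of coordinates, it is cut out by the first coordinate. Put
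\[
\delta=\sum_{i=0}^n(-1)^i[\wedge^i(\mathcal{H}\otimes\ell^{-1})]\in\K_0(X).
\]
On $D$, the bundle $\mathcal{H}\otimes\ell^{-1}$ has a trivial line subbundle, so $\delta|_D=0$. Moreover $\wedge^i\mathcal{H}=\Omega^i_{\check\PP^n}(i)$ has no cohomology for $1\le i\le n$, so $q_*\delta=1$.

Take $R'$ from Lemma \ref{lem:support}. If $z\in\pi_*\cK(Y)$ vanishes on $A'$, then $\delta\cdot q^*z=0$. Hence $z=q_*(\delta\cdot q^*z)=0$.
\end{proof}

\subsection{Faithful solutions of equations}\label{ss:solve}

\begin{proposition}\label{prop:points}
Let $R\in\mathcal{C}$, and let $f\colon Y\to\Spec A$ be one of the following:
\begin{enumerate}
\item[(a)] a finite \'etale cover of constant degree prime to $p$;
\item[(b)] the zero scheme in $\PP^n_A$ of a form of degree $e$, where $1\le e\le n$;
\item[(c)] a Severi--Brauer scheme.
\end{enumerate}
Then there is a faithful map $R\to R'$ such that $Y$ has an $A'$-point.
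\end{proposition}

\begin{proof}
In each case $Y$ is a finitely presented closed subscheme of a projective space over $A$. By Proposition \ref{prop:jou}, it suffices to show that $f^*$ is injective on $\pi_*\cK$. In case (b), we may replace $Y$ by the derived zero scheme, by (K5). Then in all cases $Rf_*$ preserves perfect complexes, and $f_*f^*$ is multiplication by $[Rf_*\cO_Y]\in\K_0(A)$.

In case (a), this class is an integer prime to $p$ plus a nilpotent element. In case (b) it is $1$, because $\cO(-e)$ has no cohomology on $\PP^n$. In case (c) it is also $1$. So $f_*f^*$ is invertible on $\pi_*\cK(A)$.
\end{proof}

To extract roots of line bundles, we use a class which vanishes at infinity only modulo $p$.

\begin{proposition}\label{prop:roots}
Let $R\in\mathcal{C}$, and let $\mathcal{L}$ be a line bundle on $\Spec A$. There is a faithful map $R\to R'$ such that $\mathcal{L}$ becomes a $p$-th power over $A'$.
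\end{proposition}

\begin{proof}
The class $w=1-[\mathcal{L}^{-1}]\in\K_0(A)$ has rank zero, so $w^k=0$ for some $k\geq1$. Let $f\colon\PP^{pk-1}_A\to\Spec A$ be the projection. Put
\[
y=1-[\cO(-1)],\qquad \mathcal{P}=\mathcal{L}\otimes\cO(-p),\qquad\gamma=\sum_{i=0}^{k-1}w^iy^{p(k-1-i)}.
\]
We have $y^{pk}=0$, and $f_*(y^j)=1$ for $0\le j<pk$. So $f_*\gamma=\sum_{i<k}w^i$ is a unit. Modulo $p$ we have $1-[\mathcal{P}]\equiv[\mathcal{L}](y^p-w)$. Therefore
\begin{equation}\label{eq:gamma}
(1-[\mathcal{P}])\gamma\equiv[\mathcal{L}](y^{pk}-w^k)=0\pmod p.
\end{equation}

By Proposition \ref{prop:jou}, choose $R\to R_1$ and $\Spec A_1\to\PP^{pk-1}_A$ inducing an injection on $\pi_*\cK$. Let $q\colon X=\PP(\cO\oplus\mathcal{P})\to\Spec A_1$, and let $D=D_0\sqcup D_\infty$ be the union of its two standard sections. The bundle $\cO(D)$ is very ample over $A_1$. So $X$ has a projective embedding in which $D$ is cut out by the first coordinate.

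Put $\delta=q^*\gamma\cdot[\cO_{D_0}]$, so that $q_*\delta=\gamma$. The restriction of $\delta$ to $D_\infty$ is zero. Its restriction to $D_0$ is $\gamma(1-[\mathcal{P}]^{\pm1})$, which is divisible by $p$ by \eqref{eq:gamma}. Lemma \ref{lem:support} gives $R_1\to R'$ and $\Spec A'\to X\setminus D$. As $X\setminus D$ is the $\mathbb{G}_m$-torsor of $\mathcal{P}$, we have $\mathcal{L}\cong\cO(1)^{\otimes p}$ over $A'$.

Suppose that $z\in\pi_*\cK(A)$ vanishes on $A'$. Then $\delta z=0$ on $X$. Applying $q_*$ gives $\gamma z=0$ on $A_1$, and hence on $\PP^{pk-1}_A$. Applying $f_*$ gives $(f_*\gamma)z=0$, so $z=0$.
\end{proof}

\subsection{Construction of the example}\label{ss:constr}

\begin{theorem}\label{th:embed}
Every $R_0\in\mathcal{C}$ admits a faithful map $R_0\to R$ such that $A=R[1/p]$ has properties (1), (2) and (3) of Theorem \ref{th:C}.
\end{theorem}

\begin{proof}
\emph{Step 1: the ring.} Consider a well-ordered chain in $\mathcal{C}$ in which each successor map is faithful and each limit term is obtained by applying $(-)^\natural$ to the colimit. Since $\cT$ commutes with filtered colimits, all maps in the chain are faithful.

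Given $R\in\mathcal{C}$, well-order the isomorphism classes of the schemes of types (a), (b), (c) over $A$ and of the line bundles on $\Spec A$. Apply Propositions \ref{prop:points} and \ref{prop:roots} to their base changes, one after another. This gives a faithful map $R\to R^+$ such that all these schemes have points over $R^+[1/p]$, and all these line bundles become $p$-th powers there.

Define $R_\alpha$ for countable ordinals $\alpha$ by $R_{\alpha+1}=R_\alpha^+$, with limit terms as above. Let $R=\colim_{\alpha<\omega_1}R_\alpha$. This colimit commutes with countable limits, so $R$ is already $p$-complete. Thus $R\in\mathcal{C}$, and $R_0\to R$ is faithful. Every scheme of type (a), (b) or (c) over $A$, and every line bundle, is defined over some $A_\alpha$. So all such schemes have $A$-points, and $\operatorname{Pic}(A)$ is $p$-divisible.

\emph{Step 2: residue fields.} After clearing denominators, a form over a residue field of $A$ lifts to $A$. By (b), every residue field is $C_1$. It has cohomological dimension at most $1$, as do its algebraic extensions \cite[II.3.2]{Ser}. This proves (1).

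\emph{Step 3: $\cd_p(A)\le2$.} By (c), every Azumaya algebra over $A$ has trivial Brauer class. By Gabber's theorem \cite{Gab81}, $H^2(A,\mathbb{G}_m)$ is then torsion free. The Kummer sequence gives $H^2(A,\FF_p)\cong H^2(A,\mu_p)=0$.

A cohomology class which vanishes on every connected component of $\Spec A$ vanishes on a finite partition into open and closed subsets, so it is zero. It therefore suffices to bound $\cd_p(A_c)$ for each component $\Spec A_c$. The ring $A_c$ is the colimit of the coordinate rings of its open and closed neighborhoods. Hence $H^2(A_c,\FF_p)=0$, and every finite \'etale cover of $A_c$ of degree prime to $p$ has a section.

Let $\widetilde A$ be the universal pro-finite \'etale cover of $A_c$, with group $G$. Applying the last statement to the covers defined by Sylow subgroups, we see that $G$ is a pro-$p$ group. The group $H^2(G,\FF_p)$ injects into $H^2(A_c,\FF_p)=0$. So $\cd_p(G)\le1$ \cite[I.4.1]{Ser}.

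Let $S$ be the integral closure of the image of $R$ in $\widetilde A$. It is $p$-henselian and $p$-torsion free, and $S[1/p]=\widetilde A$. For $b\in S$, the polynomial $x^{p^2}-px-b$ defines a finite \'etale cover of $\widetilde A$, as in Construction \ref{con:tilde}. This cover splits, so the polynomial has a root in $S$. Thus Frobenius is surjective on $S/p$. As $S$ is an $\cO_C$-algebra, $S^{\wedge_p}$ is a quotient of a perfectoid ring \cite[Rem.~4.22]{BMS}.

The generic fiber of a perfectoid ring has $p$-cohomological dimension at most $1$ \cite[Th.~11.1]{BS}, and this bound passes to closed subschemes. By the Fujiwara--Gabber theorem, $\cd_p(\widetilde A)\le1$. The Hochschild--Serre spectral sequence now gives $\cd_p(A_c)\le2$. Together with $H^2(A,\FF_p)=0$, this proves (3) and the first part of (2).

\emph{Step 4: \'etale $A$-schemes.} Apply (b) to the linear forms $aT_0-bT_1$ with $a,b\in A$. It shows that, of any two elements of a local ring of $A$, one divides the other. So the reduced local rings of $A$ are valuation rings, and the reduction $V$ of any strict localization is a strictly henselian valuation ring.

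Let $g\colon U\to\Spec A$ be affine and \'etale. By Zariski's main theorem, $U_V$ is a finite disjoint union of quasi-compact open subsets of schemes $\Spec V'$, where $V'$ is the integral closure of $V$ in a finite extension of $\Frac V$. Each $V'$ is a henselian valuation ring. A nonempty quasi-compact open subset of $\Spec V'$ is the spectrum of a localization of $V'$, which is again a henselian valuation ring. Its cohomology is that of its residue field, and this field is algebraic over a residue field of $A$. By Step 2, $R^ig_*$ vanishes on $p$-torsion sheaves for $i>1$. So $\cd_p(U)\le3$ by the Leray spectral sequence.
\end{proof}

\begin{corollary}\label{cor:phantom}
There is an $R\in\mathcal{C}$ with all the properties of Theorem \ref{th:C}. For this ring, $\LT\K$ is not a hypersheaf on $(\Spec A)_{\et}$.
\end{corollary}

\begin{proof}
The class $1-[\cO(-1)]$ is nonzero in $\pi_0\cK(\PP^1_C)\cong\FF_p^2$. By Proposition \ref{prop:jou}, it remains nonzero on the generic fiber of some $R_0\in\mathcal{C}$. Let $R$ be given by Theorem \ref{th:embed}, and let $z\neq0$ be the image of the class in $\pi_0\cK(A)=\pi_0\cT(R)=\pi_0\cT^{\geq0}(R)$.

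The class $z$ vanishes Zariski locally on $\Spec A$. So its image in $H^0(A,\FF_p)$ is zero, and it lifts to $\pi_0\cT^{\geq1}(R)$. For $n\geq1$, the obstruction to lifting a class from $\pi_0\cT^{\geq n}(R)$ to $\pi_0\cT^{\geq n+1}(R)$ lies in $H^{2n}(A,\mu_p^{\otimes n})=0$. This proves (4).

If $\LT\K$ were a hypersheaf, then $\cK$ would be Postnikov complete, by property (2) and \cite[Prop.~2.10]{CM}. This contradicts (4) and (K2).
\end{proof}

\begin{corollary}\label{cor:nogo}
There is a ring $R'$ such that $\LT\TC(R')$ admits no complete exhaustive filtration by $p$-complete spectra with graded pieces $\RG(A_{R'},\ZZ_p(n))[2n]$.
\end{corollary}

\begin{proof}
Keep the notation of the previous proof. Since $\cK$ commutes with filtered colimits and finite products, $z$ is nonzero on some connected component $\Spec A_c$. Let $R'$ be the image of $R$ in $A_c$. It is $p$-henselian and $p$-torsion free, with $R'[1/p]=A_c$. By (K5), $\pi_0\cT(R')$ contains the linearly independent elements $1$ and $z$.

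On the other hand, the Fujiwara--Gabber theorem gives $H^0(A_{R'},\FF_p)=\FF_p$ and $H^i(A_{R'},\FF_p)=0$ for $i\geq2$. Modulo $p$, the $n$-th graded piece of a filtration as in the statement would be concentrated in degrees $2n-1$ and $2n$. Completeness and exhaustiveness would then force $\pi_0\cT(R')\cong\FF_p$, a contradiction.
\end{proof}

\end{document}
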